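\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem*{qest*}{Question}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\vol}{\mathrm{vol}}
\let\epsilon\varepsilon

\title[]{Instability of the fundamental group\\ from one disc bundle glued in two ways}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Brena's theorem that Gromov--Hausdorff close, non-collapsed $4$-manifolds of non-negative Ricci curvature can have different fundamental groups. Both manifolds are made of two copies of the same disc bundle over $\RP^2$, with a metric given by one formula. They differ only in the isometry used to match the boundaries.
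\end{abstract}

\maketitle

\section*{Introduction}

Consider the closed Riemannian $n$-manifolds $M$ for which
\begin{equation}\label{bounds}
\Ric_M\ge-(n-1),\qquad \diam(M)\le D,\qquad \vol(M)\ge v>0.
\end{equation}
Only finitely many groups occur as $\pi_1(M)$ in this class \cite{Anderson}. If a sequence in the class converges to $X$ in the Gromov--Hausdorff sense, its fundamental groups eventually surject onto $\pi_1(X)$ \cite{PanWei}, and an example of Otsu \cite{Otsu} shows that the kernel can be non-trivial. Pan \cite{Pan} asked whether the limit nevertheless determines these groups, or equivalently the following.

\begin{qest*}
Must two manifolds satisfying \eqref{bounds} have isomorphic fundamental groups once their Gromov--Hausdorff distance is small in terms of $n$, $D$ and $v$?
\end{qest*}

Brena \cite{Brena} showed that the answer is no, by proving the next statement.

\begin{thm*}
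There are $v>0$ and closed Riemannian $4$-manifolds $M_m$, $N_m$, for $m\ge1$, such that $d_{GH}(M_m,N_m)\to0$ and, for all $m$:
\begin{itemize}
\item both manifolds satisfy $\Ric\ge0$, $\diam\le1$ and $\vol\ge v$;
\item $\pi_1(M_m)\cong\ZZ/2\ZZ$ and $\pi_1(N_m)$ is trivial.
\end{itemize}
\end{thm*}

The proof in \cite{Brena} fills in a cone over a lens space with two different manifolds. One is a quotient of the Eguchi--Hanson space, whose metric is changed conformally, perturbed and smoothed. The other is a plane bundle over $S^2$, which needs a separate metric and a separate curvature estimate. Bellati and Bustamante \cite{BB} later obtained the stronger result that the manifolds can be Ricci-flat. They desingularize a flat orbifold in two ways, using Kronheimer's ALE spaces and a perturbation to Calabi--Yau metrics.

This note proves the theorem with a single building block, whose metric is written down directly. No perturbation or smoothing argument is involved. The only tools are the standard curvature formulas for a family of Berger spheres and the Seifert--van Kampen theorem.

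\subsection*{Overview of the example}
Let $S^3$ be the group of unit quaternions, with its round metric $ds_3^2$ of curvature $1$. Let $Q=\{\pm1,\pm i,\pm j,\pm k\}$ act on the right, and put $Y=S^3/Q$, so that $\pi_1(Y)=Q$.
\begin{itemize}
\item[(a)] The manifold $Y$ bounds a disc bundle $B$ over $\RP^2$, and filling in $B$ kills exactly the subgroup $\langle i\rangle$ of $Q$. We give $B$ a metric with $\Ric\ge0$ which, outside a tiny cap, is one half of a spherical suspension over $Y$.
\item[(b)] An isometry $\tau$ of $Y$ exchanges $i$ and $j$. Gluing two copies of $B$ by the identity gives the group $Q/\langle i\rangle=\ZZ/2\ZZ$, while gluing them by $\tau$ gives $Q/\langle i,j\rangle=1$. The two manifolds are isometric outside the caps.
\end{itemize}

The ingredients have earlier sources. Topologically, the regluing in (b) is the Price twist along a projective plane \cite{Price}, whose effect on the fundamental group is well known; see \cite{KM}. Capping off the tips of a suspension goes back to \cite{Anderson,Otsu} and is also the scheme of \cite{Brena}. Fillings with $\Ric\ge0$ of narrow cones over all spherical $3$-manifolds were built by Zhou \cite{Zhou}, and our $B$ is the quotient of the disc bundle over $S^2$ of Euler number $\pm4$, used in \cite{Zhou,Brena}, by an involution of the type considered in \cite{Brena}. The metric has the form used by B\'erard-Bergery \cite{BerardBergery} and Page--Pope \cite{PagePope}, and its profile is a truncation of that of Eguchi--Hanson \cite{EH}. What we add is the observation that the Price twist makes a second building block unnecessary, together with a choice of profile for which the curvature check is immediate.

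\section*{The building block}

Throughout, $f(r)=\frac15\sin r$ and $0<\epsilon\le\frac1{100}$.

\begin{thm}\label{block}
There is a compact connected Riemannian $4$-manifold $(B,g)$, with $\partial B=Y$, that has the following properties.
\begin{itemize}
\item[(i)] The map $Q=\pi_1(\partial B)\to\pi_1(B)$ is onto, with kernel $\langle i\rangle$.
\item[(ii)] $\Ric_g\ge0$.
\item[(iii)] $B$ is the union of the collar
\[
\big([2\epsilon,\tfrac\pi2]\times Y,\ dr^2+f(r)^2ds_3^2\big),\qquad \partial B=\{\tfrac\pi2\}\times Y,
\]
and of a cap attached along $\{2\epsilon\}\times Y$. Any two points of the cap are joined within it by a curve of length at most $6\epsilon$.
\end{itemize}
\end{thm}

We first describe $B$ and $g$, then compute the curvature, and finally check (i)--(iii).

\subsection*{The disc bundle}
Define left-invariant $1$-forms on $S^3$ by $\bar q\,dq=\sigma_1i+\sigma_2j+\sigma_3k$, so that $ds_3^2=\sigma_1^2+\sigma_2^2+\sigma_3^2$. Right multiplication by an element of $Q$ changes these forms only by signs. Hence each $\sigma_l^2$ descends to $Y$.

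The Hopf map $q\mapsto qi\bar q\in S^2$ is unchanged under $q\mapsto qi$ and changes sign under $q\mapsto qj$. It therefore induces a circle bundle $Y\to\RP^2$, with fibers
\begin{equation}\label{fiber}
\theta\mapsto[qe^{i\theta/4}],\qquad\theta\in\RR/2\pi\ZZ.
\end{equation}
Let $B$ be the associated disc bundle. We view it as $[\epsilon,\frac\pi2]\times Y$, with every fiber in $\{\epsilon\}\times Y$ collapsed to a point.

\subsection*{The metric}
Fix a smooth, concave, non-decreasing function $\varphi:[0,\infty)\to[0,1]$ with $\varphi(x)=x$ near $0$ and $\varphi(x)=1$ for $x\ge2$. For $r\in[\epsilon,\frac\pi2]$, set
\[
W(r)=\frac{10}{\cos\epsilon}\Big(1-\frac{\sin^4\epsilon}{\sin^4r}\Big),\qquad V(r)=\varphi(W(r)).
\]
Then $V(\epsilon)=0$, and $0<V\le1$ for $r>\epsilon$. On $\{r>\epsilon\}$ we define
\begin{equation}\label{metric}
g=\frac{dr^2}{V}+f^2\big(V\sigma_1^2+\sigma_2^2+\sigma_3^2\big).
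\end{equation}
Differentiating $V$ gives
\[
f^5V'=8f(\epsilon)^4\,\varphi'(W)\,\frac{\cos r}{\cos\epsilon}.
\]
The factors $\varphi'(W)$ and $\cos r/\cos\epsilon$ are non-negative, non-increasing in $r$, and equal to $1$ at $r=\epsilon$. Since $f$ is increasing, we get
\begin{equation}\label{key}
(f^5V')'\le0,\qquad 0\le fV'\le8,\qquad f(\epsilon)V'(\epsilon)=8.
\end{equation}

\begin{lem}\label{smooth}
The metric $g$ extends smoothly across the zero section of $B$.
\end{lem}

\begin{proof}
Trivialize $Y$ over a small disc $U\subset\RP^2$ by letting $q$ in \eqref{fiber} run over a local section of the Hopf map. Then $\sigma_1=\frac14(d\theta+\alpha)$ and $\sigma_2^2+\sigma_3^2=h$, where $\alpha$ is a $1$-form and $h$ is a metric on $U$. Near the zero section, take $(\rho,\theta)$ with $\rho=\sqrt V$ as polar coordinates on the fibers of $B$. As $V'(\epsilon)>0$, the variable $r$ is a smooth function of $\rho^2$, and
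\[
g=\frac{f^2}{16}\big(d\rho^2+\rho^2(d\theta+\alpha)^2\big)+f^2h+\Big(\frac4{(V')^2}-\frac{f^2}{16}\Big)d\rho^2.
\]
The tensors $d\rho^2+\rho^2d\theta^2$, $\rho^2d\theta$ and $\rho\,d\rho$ are smooth on $\RR^2$. So the first two terms form a smooth metric, positive definite also at $\rho=0$. By the equality in \eqref{key}, the last term is a smooth multiple of $(\rho\,d\rho)^2$.
\end{proof}

\subsection*{The Ricci curvature}

\begin{lem}\label{ricci}
On $\{r>\epsilon\}$, the eigenvalues of $\Ric_g$ are $R_0,R_1,R_2,R_2$, where
\begin{align*}
R_0&=3V-\frac{(f^5V')'}{2f^5},\\
R_1&=V+\frac{2V(1-(f')^2)}{f^2}-\frac{(f^5V')'}{2f^5},\\
R_2&=V+\frac{4-2V(1+(f')^2)-ff'V'}{f^2}.
\end{align*}
\end{lem}

\begin{proof}
We lift to $(\epsilon,\frac\pi2]\times S^3$ and write $g=dt^2+a^2\sigma_1^2+b^2(\sigma_2^2+\sigma_3^2)$, with $a=f\sqrt V$, $b=f$ and $\partial_t=\sqrt V\partial_r$. The Ricci tensor is diagonal in the coframe $dt,\sigma_1,\sigma_2,\sigma_3$. Indeed, $g$ is left-invariant, and the conjugations by $i,j,k$ are isometries that fix $(r,1)$ and multiply these four forms by four different patterns of signs.

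The level sets of $r$ are Berger spheres, with Ricci eigenvalues $2V/f^2$ and, twice, $(4-2V)/f^2$. The Gauss and Riccati equations (see \cite[Chapters 3 and 4]{Petersen} for these facts) then give
\[
R_0=-\frac{a_{tt}}a-2\frac{b_{tt}}b,\qquad
R_1=\frac{2V}{f^2}-\Delta\log a,\qquad
R_2=\frac{4-2V}{f^2}-\Delta\log b.
\]
The volume form is $f^3\,dr\wedge\sigma_1\wedge\sigma_2\wedge\sigma_3$, so $\Delta u=f^{-3}(f^3Vu')'$ for $u=u(r)$. Using $f''=-f$, we find
\begin{align*}
\frac{a_{tt}}a&=-V+\frac{3f'V'}{2f}+\frac{V''}2,&
\frac{b_{tt}}b&=-V+\frac{f'V'}{2f},\\
\Delta\log a&=\Delta\log b+\frac{3f'V'}{2f}+\frac{V''}2,&
\Delta\log b&=-V+\frac{2V(f')^2}{f^2}+\frac{f'V'}f.
\end{align*}
Substitute, and note that $V''+5f'V'/f=(f^5V')'/f^5$.
\end{proof}

\subsection*{Proof of Theorem \ref{block}}
(i) The bundle $B$ retracts onto $\RP^2$. By the homotopy sequence of $Y\to\RP^2$, the map $\pi_1(Y)\to\pi_1(B)$ is onto and its kernel is generated by a fiber. The fiber \eqref{fiber} through $[1]$ lifts to a path from $1$ to $i$, so the kernel is $\langle i\rangle$.

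(ii) We use Lemma \ref{ricci}, together with \eqref{key}, $0\le V\le1$ and $0\le f'\le\frac15$. Every term of $R_0$ and of $R_1$ is non-negative, and
\begin{equation}\label{R2}
f^2R_2\ge4-2\Big(1+\frac1{25}\Big)-\frac85=\frac8{25}.
\end{equation}
By continuity, $\Ric_g\ge0$ on the zero section too.

(iii) For $r\ge2\epsilon$ we have $\sin\epsilon/\sin r\le1/(2\cos\epsilon)\le1/\sqrt2$. Hence $W\ge2$, $V=1$ and $g=dr^2+f^2ds_3^2$ there. The cap is $\{r\le2\epsilon\}$. By \eqref{key}, $V'$ is non-increasing, so $V\ge(r-\epsilon)/\epsilon$ on $[\epsilon,2\epsilon]$. Each point of the cap is thus joined to $\{r=2\epsilon\}$ by a radial curve of length at most
\[
\int_\epsilon^{2\epsilon}\frac{dr}{\sqrt V}\le\int_\epsilon^{2\epsilon}\sqrt{\frac\epsilon{r-\epsilon}}\,dr=2\epsilon.
\]
The hypersurface $\{r=2\epsilon\}$ has intrinsic diameter at most $\pi f(2\epsilon)\le2\epsilon$, which gives the bound $6\epsilon$.\qed

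\section*{Proof of the main result}

The linear map with $1\mapsto1$, $i\mapsto j$, $j\mapsto i$, $k\mapsto-k$ is an orthogonal automorphism of the quaternions that preserves $Q$. It induces an isometric involution $\tau$ of $(Y,ds_3^2)$, which fixes $[1]$ and exchanges $i$ and $j$ in $\pi_1(Y)$. With $B$ as in Theorem \ref{block}, define
\[
M=B\cup_{\mathrm{id}}B,\qquad N=B\cup_\tau B.
\]
Since $f(\pi-r)=f(r)$ and $\tau$ is an isometry, in both cases the two collars fit together into
\[
A=\big([2\epsilon,\pi-2\epsilon]\times Y,\ dr^2+f(r)^2ds_3^2\big).
\]
Therefore $M$ and $N$ are smooth closed Riemannian $4$-manifolds with $\Ric\ge0$. By (i) and the Seifert--van Kampen theorem,
\[
\pi_1(M)\cong Q/\langle i\rangle\cong\ZZ/2\ZZ,\qquad \pi_1(N)\cong Q/\langle i,j\rangle=1.
\]

Let $X$ be the spherical suspension of $(Y,\frac1{25}ds_3^2)$, which has diameter $\pi$. Each of $M$, $N$, $X$ consists of $A$ and two caps of intrinsic diameter at most $6\epsilon$. Let $Z,Z'$ be two of these three spaces, and take a curve in $Z$ with endpoints in $A$. For each cap in turn, replace the part of the curve between its first and last visit to that cap by a curve of length at most $6\epsilon$ in the corresponding cap of $Z'$. The result is a curve in $Z'$ with the same endpoints, longer by at most $12\epsilon$. By symmetry, $|d_Z-d_{Z'}|\le12\epsilon$ on $A\times A$. As $A$ is $6\epsilon$-dense in both spaces,
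\[
d_{GH}(Z,Z')\le18\epsilon.
\]
In particular, $M$ and $N$ have diameter at most $\pi+36\epsilon<4$. Both contain $[\frac\pi4,\frac{3\pi}4]\times Y\subset A$, whose volume $v_0>0$ does not depend on $\epsilon$.

Finally, take $\epsilon=1/(100m)$, and let $M_m$ and $N_m$ be $M$ and $N$ with all distances divided by $4$. They satisfy the theorem with $v=v_0/4^4$.\qed

\begin{rem*}
The same example gives two further properties, which were not needed above.

First, $M$ and $N$ satisfy $\Ric\ge3$. Indeed, the formula for $f^5V'$ gives
\[
-\frac{(f^5V')'}{2f^5}\ge\frac{V'\tan r}2=2\varphi'(W)\Big(\frac{10}{\cos\epsilon}-W\Big).
\]
Where $W\le2$, this is at least $16\varphi'(W)\ge8(1-V)$, by the concavity of $\varphi$. Elsewhere $V=1$. So $R_0\ge3$ everywhere. Moreover, $R_1\ge R_0$ because $f^2+(f')^2\le1$, and $R_2\ge8$ by \eqref{R2}.

Second, $N$ is diffeomorphic to $S^4$. It carries a cohomogeneity one action of $S^3$ with principal isotropy group $Q$ and singular isotropy groups $e^{i\RR}Q$ and $e^{j\RR}Q$. This is the group diagram of the action by conjugation, through $\mathrm{SO}(3)$, on the unit sphere of traceless symmetric $3\times3$ matrices; see \cite{BK}.
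\end{rem*}

\end{document}
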